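\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gall}{\G_{\mathrm{all}}}
\newcommand{\Gmult}{\G_{\mathrm{mult}}}
\newcommand{\Gsimp}{\G_{\mathrm{simp}}}
\newcommand{\Mat}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\Ver}{\mathrm{Ver}_p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}

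\title{One matching identity makes a multiplicative graph parameter
a partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whistler proved that the normalised complex graph parameters of
exponentially bounded edge-connection rank are the mixed partition
functions of Regts and Sevenster. We show that one rank inequality
suffices. A multiplicative parameter $f$ is a mixed partition function
if and only if $\rk M_{f,2n}<(2n-1)!!$ for a single $n$, and if and
only if it satisfies a single nontrivial linear identity under the
rewiring of $n$ edges. The threshold is sharp for every $n$, and we
determine the parameters that stay on it. The characterisation also
holds for parameters defined only on simple graphs. It extends to
algebraically closed fields of positive characteristic, where ordinary
edge-colouring models turn out to suffice. Over $\C$, one explicit
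identity decides whether there is a model with prescribed numbers of
even and odd colours; this proves a conjecture of Sevenster. The proof
uses pattern avoidance in perfect matchings, a replacement for the
bare edge built from simple graphs, and a lifting of symmetric tensors
from the Verlinde category.

\medskip
\noindent\textit{MSC 2020:} 05C31, 18M05 (primary); 05A05, 15A72,
16R30 (secondary).

\noindent\textit{Keywords:} graph parameter; connection matrix; mixed
partition function; perfect matching; polynomial identity; Verlinde
category.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

How much must be known about a graph parameter before one can conclude
that it is a partition function? For the edge-colouring models of de
la Harpe and Jones \cite{dHJ93}, the first answer was Szegedy's
\cite{Sze07}, in terms of reflection positivity. Draisma, Gijswijt,
Lov\'asz, Regts and Schrijver \cite{DGLRS12} characterised the complex
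models with $k$ colours by an antisymmetrisation identity, and
Schrijver \cite{Sch15} characterised them by the ranks of the
edge-connection matrices $M_{f,t}$. Regts and Sevenster
\cite{RS17,RS21} added odd colours. They showed that the resulting
\emph{mixed} partition functions have exponentially bounded rank, and
conjectured the converse.

Whistler \cite{Whi26} proved that conjecture. If $f$ is
complex-valued, $f(\varnothing)=1$ and $\rk M_{f,t}\le R^t$ for all
$t\ge0$, then $f$ has a mixed model with at most $R$ colours. His
hypothesis concerns every arity, and it requires $f$ to be defined on
multigraphs with free circles. He leaves open Sevenster's conjecture
on models with prescribed colours, in which no rank bound is assumed
\cite[\S7.5]{Whi26}.

We reduce the hypothesis to one arity, allow the domain to consist of
simple graphs, and admit positive characteristic. The case $t=0$ of
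Whistler's hypothesis amounts to multiplicativity, and we retain it. A
\emph{matching identity of order $n$} for $f$ is a relation
\[
\sum_{P}a_P\,f(G+P)=0 ,
\]
whose coefficients are independent of $G$ and not all zero. Here $P$
runs over the $(2n-1)!!$ ways of joining $2n$ marked places of $G$ in
pairs. For simple graphs the places are distinct, pairwise non-adjacent
vertices. Section~\ref{sec:prelim} gives the exact definitions,
including that of $M_{f,t}$ for each domain.

\begin{theo}[Main Theorem]\label{theo:main}
Let $K$ be $\C$ or an algebraically closed field of characteristic
$p>0$. Let $f$ be a multiplicative $K$-valued parameter, defined on
simple graphs, on multigraphs, or on multigraphs with free circles.
The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ has a mixed model if $K=\C$, and an ordinary model if
  $K$ has characteristic $p$;
\item[(ii)] for some real $R\ge1$ we have $\rk M_{f,t}\le R^t$ for all
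  $t\ge0$;
\item[(iii)] $\rk M_{f,2n}<(2n-1)!!$ for at least one $n\ge1$;
\item[(iv)] $f$ satisfies a matching identity.
\end{enumerate}
If (iii) holds at $n$, or $f$ has an identity of order $n$, then
$\rk M_{f,t}\le(2n-2)^t$ for all $t\ge1$. Given (ii), there is a model
with at most $R$ colours if $K=\C$, at most $(p-1)R$ colours if $p$ is
odd, and at most $R+2$ colours if $p=2$.
\end{theo}

For $K=\C$ and multigraphs with free circles, the equivalence of (i)
and (ii), with its colour bound, is Whistler's theorem, and we use it.
The new conditions expose a gap. Either the ranks are bounded by an
exponential, or they are at least $(2n-1)!!$ at \emph{every} even
arity $2n$. For instance, a multiplicative complex parameter with
$\rk M_{f,6}\le14$ has a model with at most four colours.

The identities also determine the possible numbers of colours. Let
$\Alt_m$ be the antisymmetriser on $m$ edges. Let $z_{k,\ell}$ be the
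combination of matchings obtained from the Young symmetriser of the
rectangle with $k+1$ rows and $2\ell+2$ columns
(Section~\ref{subsec:prescribed}).

\begin{theo}[Prescribed colours]\label{theo:colours}
Let $f$ be as in Theorem~\ref{theo:main} and let $k,\ell\in\N$.
\begin{enumerate}
\item[(a)] For $K=\C$, the parameter $f$ has a model on
  $\C^{k|2\ell}$ if and only if $z_{k,\ell}$ is an identity of $f$
  and, when free circles are admitted, $f(\bigcirc)=k-2\ell$.
\item[(b)] For $p$ odd, $f$ has an ordinary model with $k$ colours if
  and only if $\Alt_{k+1}$ is an identity of $f$ and, when free
  circles are admitted, $f(\bigcirc)=k$ in $K$.
\end{enumerate}
\end{theo}

Part (a) implies Sevenster's conjecture
(Corollary~\ref{coro:sevenster}). Part (b) carries the
characterisation of \cite{DGLRS12} to odd characteristic. Finally, the
threshold in (iii) cannot be raised at any $n$. Write $J(G,\delta)$
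for the circuit partition polynomial, recalled in
Section~\ref{sec:threshold}.

\begin{theo}[The threshold]\label{theo:threshold}
Let $K$ be as above, and let $f$ be multiplicative on multigraphs with
free circles. If
\begin{equation}\label{eq:circuit}
f(G)=J(G,\delta)\prod_{v\in V(G)}a_{\deg v}
\qquad\text{with }\delta\in K\setminus\Z1_K\text{ and }a_d\in K,
\end{equation}
then $f$ has no model and $\rk M_{f,2n}=(2n-1)!!$ for all $n\ge1$.
Conversely, if $f$ has no model and this equality holds for infinitely
many $n$, then $f$ has the form \eqref{eq:circuit}.
\end{theo}

The proof has three steps. In Section~\ref{sec:growth}, one identity
is used to remove large nestings from every matching, which leaves
exponentially many matchings. A second count shows that a large
connection rank at any arity would produce too many independent
matchings. In Section~\ref{sec:extension}, a parameter of simple
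graphs with an identity is extended to all graphs without changing its
identities. These two sections are elementary and work over any field.
Over $\C$, Whistler's theorem then supplies the model. In
characteristic $p$, Section~\ref{sec:charp} obtains a tensor network
in the Verlinde category from the theorem of Coulembier, Etingof and
Ostrik \cite{CEO23}, and lifts it to vector spaces.
Sections~\ref{sec:colours} and~\ref{sec:threshold} prove
Theorems~\ref{theo:colours} and~\ref{theo:threshold}.

Several ideas are borrowed. The removal of nestings is modelled on
Latyshev's proof \cite{Lat72} of Regev's exponential bound on the
codimensions of a PI-algebra \cite{Reg72}. In an abelian tensor
category, a relation among the permutations of tensor factors is known
to force moderate growth; see \cite{Del02} and \cite[\S4]{CEO23}. Here
no abelian structure is available until the ranks have been bounded.
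The argument that nilpotent elements have trace zero is Schrijver's
\cite[Prop.~4]{Sch15}. Our replacement for an edge plays the role of
the connectors of Lov\'asz and Szegedy \cite{LS09}. The connection
category and the proof of its semisimplicity are taken from
\cite{Whi26}. Lemma~\ref{lemm:sft} is a theorem of Lehrer and Zhang
\cite{LZ21}. Like Whistler's theorem, ours asserts the existence of a
model and gives no algorithm for finding it.

\section{Graphs, test fragments, and matching identities}
\label{sec:prelim}

\subsection{Graphs and fragments}

Graphs are finite. They may have loops, parallel edges and \emph{free
circles} $\bigcirc$, which are closed edges without vertices. A
\emph{$t$-fragment} is a graph in which $t$ vertices of degree one
carry the labels $1,\dots,t$; the edges at these vertices are its
\emph{open ends}. Two open ends are glued by deleting their labelled
vertices and merging the edges. For $t$-fragments $F$ and $T$, the
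graph $F*T$ results from gluing equally labelled ends. A \emph{strand}
is an edge between two labelled vertices; gluing its two ends makes a
free circle. All operations and parameters are extended multilinearly
to formal $K$-combinations of isomorphism classes. A parameter is
\emph{multiplicative} if $f(\varnothing)=1$ and
$f(G\sqcup H)=f(G)f(H)$. We write $\N=\{0,1,2,\dots\}$.

\subsection{The three domains}

The domain $\G$ of $f$ is one of three classes: $\Gall$ (all graphs),
$\Gmult$ (graphs without free circles) or $\Gsimp$ (simple graphs). A
\emph{$\G$-fragment} is a fragment whose underlying graph lies in $\G$.
It is a \emph{test fragment} under the following condition:
\begin{itemize}
\item for $\Gall$, always;
\item for $\Gmult$, if it has no strand;
\item for $\Gsimp$, if it has no strand and the neighbours of its
  labelled vertices are distinct and pairwise non-adjacent.
\end{itemize}
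In each case the definition gives three properties.
\begin{enumerate}
\item[(T1)] If $F$ is a $\G$-fragment and $T$ a test fragment of the
  same arity, then $F*T\in\G$.
\item[(T2)] Test fragments are closed under relabelling, disjoint
  union, and gluing two open ends of one fragment.
\item[(T3)] Cutting an edge of a graph in $\G$ into two open ends
  gives a test $2$-fragment.
\end{enumerate}
The \emph{edge-connection matrix} $M_{f,t}$ has entries $f(F*T)$. Its
rows are indexed by the $\G$-fragments $F$ of arity $t$, and its
columns by the test fragments $T$ of arity $t$. For $\Gall$ this is the
matrix of \cite{RS21,Whi26}. For the other domains it is a submatrix
of that matrix for any extension of $f$ to $\Gall$.

\subsection{Matching identities}

Let $\Mat_n$ be the set of perfect matchings of $[2n]$, each regarded
as a fragment made of $n$ strands. For $n\ge1$ put
\[
\Id_n(f)=\{x\in K\Mat_n: f(x*T)=0\text{ for all test $2n$-fragments }T\},
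\]
and let $c_n(f)$ be its codimension in $K\Mat_n$. A \emph{matching
identity of order $n$} is a nonzero element of $\Id_n(f)$. The number
$c_n(f)$ is the rank of the rows of $M_{f,2n}$ indexed by matchings, so
\begin{equation}\label{eq:codim}
c_n(f)\le\rk M_{f,2n}.
\end{equation}
By (T2), an identity remains an identity after relabelling, and after
further strands are added to all its terms. For $\pi\in S_m$ let
$P_\pi\in\Mat_m$ pair $i$ with $m+\pi(i)$, and put
$\Alt_m=\sum_\pi\sgn(\pi)P_\pi$.

\subsection{Models and the connection category}

An \emph{ordinary model} with $k$ colours is a functional
$h\in(\Sym K^k)^*$. Its partition function is multiplicative, has
$Z_h(\bigcirc)=k$, and is given on $\Gmult$ by
\[
Z_h(G)=\sum_{\psi\colon E(G)\to[k]}\ \prod_{v}
h\Bigl(\prod_{a\ni v}e_{\psi(a)}\Bigr),
\]
where a loop is counted twice at its vertex. The matrix $M_{Z_h,t}$ is
a Gram matrix of vectors in $(K^k)^{\otimes t}$, so its rank is at
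most $k^t$.

A \emph{mixed model} on $\C^{k|2\ell}$, with $k+2\ell$ colours, is a
functional $h\in(\Sym\C^k\otimes\Lambda\C^{2\ell})^*$. Let
$\xi_1,\dots,\xi_{2\ell}$ be the basis of $\C^{2\ell}$, and put
$\eta_i=-\xi_{i+\ell}$ and $\eta_{i+\ell}=\xi_i$ for $i\le\ell$. The
partition function \cite[Def.~5]{RS21} is multiplicative, has
$Z_h(\bigcirc)=k-2\ell$, and is given on $\Gmult$ by
\[
Z_h(G)=\sum_{F}(-1)^{c(\kappa)}\sum_{\psi,\varphi}\prod_v
h\Bigl(\prod_{a\ni v,\ a\notin F}e_{\psi(a)}\otimes
\bigwedge_{(a,a')\in\kappa_v}\xi_{\varphi(a)}\wedge\eta_{\varphi(a')}\Bigr).
\]
Here $F$ runs over the edge sets with all degrees even, and
$\psi\colon E(G)\setminus F\to[k]$ and $\varphi\colon F\to[2\ell]$ run
over all colourings. For each $F$ one fixes a decomposition $\kappa$
into $c(\kappa)$ directed circuits, and $\kappa_v$ lists their pairs
of incoming and outgoing half-edges at $v$. We say that $f$ \emph{has
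the model} $h$ if $f$ is the restriction of $Z_h$ to its domain.

Let $f$ be multiplicative on $\Gall$, and let $W_t$ be the span of the
$t$-fragments modulo the kernel of $M_{f,t}$. Gluing and disjoint
union descend to these spaces. They make them the morphism spaces
$\Hom(X^{\otimes s},X^{\otimes t})=W_{s+t}$ of a rigid symmetric
monoidal category $\Cf$, the \emph{connection category}
\cite[\S3]{Whi26}. The construction works over any field. We have
$\End(\one)=K$, a graph $G$ represents the scalar $f(G)$, and the
trace pairings are nondegenerate. The strand is the coevaluation of
the self-dual object $X$, the fragment $P_\pi$ acts on $X^{\otimes m}$
as the permutation $\pi$, and $\Id_n(f)$ is the kernel of
$K\Mat_n\to W_{2n}$.

\begin{theo}[Regts--Sevenster; Whistler]\label{theo:known}
Let $f$ be multiplicative and complex-valued on $\Gall$.
\begin{enumerate}
\item[(a)] {\rm\cite[Thm~6]{RS21}} If $f$ has a model on
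  $\C^{k|2\ell}$, then $\rk M_{f,t}\le(k+2\ell)^t$ for all $t\ge1$.
\item[(b)] {\rm\cite[Thms~1.1, 1.2, 4.7]{Whi26}} Suppose that $R\ge1$
  and $\rk M_{f,t}\le R^t$ for all $t$. Then there are $k,\ell$ with
  $k+2\ell\le R$ such that $f$ has a model on exactly the spaces
  $\C^{k+2r|2\ell+2r}$ with $r\in\N$. Moreover, there is a faithful
  linear symmetric monoidal functor from $\Cf$ to super vector spaces
  that takes $X$ to $\C^{k|2\ell}$.
\end{enumerate}
\end{theo}

\section{Nestings, increasing subsequences, and exponential rank}
\label{sec:growth}

In this section and the next, $K$ is any field and $f$ is
multiplicative on $\G$.

\subsection{An upper bound for the codimensions}

\begin{lemm}\label{lemm:nesting}
If $\Id_n(f)\ne0$, then $c_m(f)\le(2n-2)^{2m}$ for all $m\ge1$.
\end{lemm}

\begin{proof}
Write $P(i)$ for the partner of $i$ in a matching $P$, and order
$\Mat_m$ lexicographically by the words $P(1)P(2)\cdots P(2m)$. The
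largest element of $\Mat_n$ is $P^*\colon i\mapsto2n+1-i$. As $S_{2n}$
is transitive on $\Mat_n$, relabelling and scaling gives an identity
$x$ in which $P^*$ has coefficient $1$.

A \emph{$j$-nesting} is a set of pairs $\{a_1,b_1\},\dots,\{a_j,b_j\}$
with $a_1<\dots<a_j<b_j<\dots<b_1$. Suppose that $P\in\Mat_m$ contains
an $n$-nesting. Transport $x$ to its $2n$ points by the increasing
bijection, and add the other pairs of $P$ as strands. In the resulting
identity $P$ has coefficient $1$. Every other term agrees with $P$
outside those points and is smaller on them, so it precedes $P$. By
induction along the order, $K\Mat_m/\Id_m(f)$ is spanned by the
matchings without an $n$-nesting.

In such a matching, let the \emph{depth} of a pair be the largest size
of a nesting in which it is outermost. Depths lie in $[n-1]$, and two
pairs of equal depth are not nested. Among the pairs of a given depth,
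the $i$-th left endpoint is therefore paired with the $i$-th right
endpoint. So the matching is determined by recording, for each of the
$2m$ points, the depth of its pair and whether it is a left or a right
endpoint. There are at most $(2n-2)^{2m}$ such records.
\end{proof}

\subsection{A lower bound for the codimensions}

For $r\ge1$ let $\Pi_r(m)$ be the set of permutations of $[m]$ with no
decreasing subsequence of length $r+1$. The next lemma is classical in
substance; compare \cite{Reg81,BaR01}.

\begin{lemm}\label{lemm:increasing}
\begin{enumerate}
\item[(a)] $\limsup_{m}|\Pi_r(m)|^{1/2m}\ge r$.
\item[(b)] For every nonempty $\Sigma\subseteq\Pi_r(m)$ there are words
  $u,v\colon[m]\to[r]$ such that exactly one $\pi\in\Sigma$ satisfies
  $v\circ\pi=u$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By the Robinson--Schensted correspondence, $|\Pi_r(rs)|\ge d^2$,
where $d$ counts the standard tableaux with $r$ rows of length $s$.
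The hook formula gives $d\ge(rs)!/((s+r)!)^r$. By Stirling's formula,
the $rs$-th root of this bound tends to $r$ as $s\to\infty$.

(b) Let $\pi$ be the lexicographically largest element of $\Sigma$. Let
$u(i)$ be the length of its longest decreasing subsequence ending at
position $i$, and put $v=u\circ\pi^{-1}$. Then $\pi$ is increasing on
each fibre of $u$. Suppose that $v\circ\sigma=u$ with $\sigma\ne\pi$,
and let $i$ be the first position where $\sigma$ and $\pi$ differ.
Both $\sigma(i)$ and $\pi(i)$ are elements of $v^{-1}(u(i))$ not used
at earlier positions, and $\pi(i)$ is the least such element. Hence
$\sigma(i)>\pi(i)$, and $\sigma\notin\Sigma$.
\end{proof}

\begin{theo}\label{theo:rank}
Let $R\ge0$, and suppose that $c_m(f)\le R^{2m}$ for all $m\ge1$. Then
for every $t\ge1$ the matrix $(f(T*T'))$, with $T$ and $T'$ test
$t$-fragments, has rank at most $R^t$. In particular,
$\rk M_{f,t}\le R^t$ if $\G=\Gall$.
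\end{theo}

\begin{proof}
Suppose that the matrix has an invertible $r\times r$ submatrix, with
$r\ge1$. Then there are combinations $x_1,\dots,x_r$ and
$y_1,\dots,y_r$ of test $t$-fragments with $f(x_i*y_j)=\delta_{ij}$.
For words $u,v\colon[m]\to[r]$ put
\[
T_{u,v}=x_{u(1)}\sqcup\dots\sqcup x_{u(m)}\sqcup
y_{v(1)}\sqcup\dots\sqcup y_{v(m)},
\]
with the $2tm$ open ends labelled block by block. By (T2) this is a
combination of test fragments. For $\pi\in S_m$ let
$Q_\pi\in\Mat_{tm}$ join the ends of the $i$-th $x$-block, in order,
to those of the $\pi(i)$-th $y$-block. Multiplicativity gives
\[
f(Q_\pi*T_{u,v})=\prod_{i=1}^m f\bigl(x_{u(i)}*y_{v(\pi(i))}\bigr)
=\begin{cases}1&\text{if }v\circ\pi=u,\\0&\text{otherwise.}\end{cases}
\]
Apply Lemma~\ref{lemm:increasing}(b) to the support of a putative
relation. It follows that the $Q_\pi$ with $\pi\in\Pi_r(m)$ are
linearly independent modulo $\Id_{tm}(f)$. Thus
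$|\Pi_r(m)|\le R^{2tm}$ for all $m$, and
Lemma~\ref{lemm:increasing}(a) gives $r\le R^t$.
\end{proof}

\section{Connectors and the extension to all graphs}
\label{sec:extension}

A parameter on $\Gsimp$ or $\Gmult$ has no value on the free circle,
and its test fragments include no strand. We show that a matching
identity provides a substitute for the strand.

\begin{theo}[Extension]\label{theo:extension}
If $f$ has a matching identity, then $f$ extends to a multiplicative
parameter $\tilde f$ on $\Gall$ with $\Id_m(\tilde f)=\Id_m(f)$ for all
$m\ge1$.
\end{theo}

For $\G=\Gall$ we take $\tilde f=f$. For the rest of the section, let
$\G$ be one of the other two classes and let $f$ have an identity.

\subsection{The algebra of two-ended fragments}

Let $\mathcal A$ be the span of the test $2$-fragments. By (T2) it is
an associative algebra, in which $ab$ glues end $2$ of $a$ to end $1$
of $b$. Exchanging the two labels is an anti-automorphism
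$a\mapsto a^\dagger$. Let $\tau(a)$ be the value of $f$ on the result
of gluing the two ends of $a$. Then
\[
\tau(ab)=\tau(ba)=f(a*b^\dagger),\qquad\tau(a^\dagger)=\tau(a).
\]
Hence $\mathcal N=\{a:\tau(ab)=0\text{ for all }b\in\mathcal A\}$ is a
two-sided ideal stable under $\dagger$. By Lemma~\ref{lemm:nesting}
and Theorem~\ref{theo:rank} with $t=2$, the algebra
$\mathcal A/\mathcal N$ is finite-dimensional.

\begin{lemm}\label{lemm:nil}
If $\tau(a^j)=0$ for all large $j$, then $\tau(a)=0$.
\end{lemm}

\begin{proof}
We follow \cite[Prop.~4]{Sch15}. Otherwise, let $y$ be the highest
power of $a$ with $\tau(y)\ne0$, so that $\tau(y^j)=0$ for $j\ge2$.
For $\sigma\in S_m$ let $T_\sigma$ consist of $m$ disjoint copies of
$y$, the $i$-th having its ends labelled $i$ and $m+\sigma(i)$. Then
$f(P_\pi*T_\sigma)$ is the product of the numbers $\tau(y^{|c|})$ over
the cycles $c$ of $\pi^{-1}\sigma$. It is nonzero exactly when
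$\pi=\sigma$. Hence $c_m(f)\ge m!$ for all $m$, contrary to
Lemma~\ref{lemm:nesting}.
\end{proof}

\begin{lemm}[Connector]\label{lemm:connector}
There is $e\in\mathcal A$ with $e^\dagger=e$ and $\tau(ae)=\tau(a)$ for
all $a\in\mathcal A$.
\end{lemm}

\begin{proof}
If some power of $a$ lies in $\mathcal N$, then all higher powers have
trace zero, and $\tau(a)=0$ by Lemma~\ref{lemm:nil}. Thus $\tau$
descends to $\mathcal A/\mathcal N$ and vanishes on its nilpotent
elements. If the class of $a$ lies in a nilpotent ideal, then the
class of $ab$ is nilpotent for every $b$, so $a\in\mathcal N$.

A finite-dimensional algebra without nonzero nilpotent ideals has an
identity element, by Wedderburn's theorem; we allow the zero algebra.
Let $e_0\in\mathcal A$ represent the identity of
$\mathcal A/\mathcal N$. Since $\dagger$ induces an anti-automorphism
of the quotient, $e_0^\dagger$ represents it too. So does
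$e=e_0e_0^\dagger$, which is fixed by $\dagger$.
\end{proof}

\subsection{Inserting the connector}

\begin{proof}[Proof of Theorem~\ref{theo:extension}]
To \emph{insert} $e$ in an edge or free circle, cut it and glue the
two new ends to those of $e$. No direction need be chosen, because
$e=e^\dagger$. By (T3) and Lemma~\ref{lemm:connector}, inserting $e$ in
one edge of a graph in $\G$ gives a combination of graphs in $\G$ with
the same value of $f$. The same then holds for any sequence of
insertions.

For an arbitrary fragment $F$, let $F^e$ be obtained by inserting $e$
once in each edge and each free circle, open ends and strands
included. Then $F^e$ is a combination of test fragments for $\G$.
Indeed, its terms have no strand and no free circle. In the simple
case, each inserted piece is attached at two distinct non-adjacent
vertices of its own, and no edge joins two different pieces. So the
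terms are simple, and the neighbours of their labelled vertices are
distinct and pairwise non-adjacent.

Define $\tilde f(G)=f(G^e)$. This parameter is multiplicative, and it
agrees with $f$ on $\G$ by the first paragraph. Let $F$ be any
$2m$-fragment and let $P\in\Mat_m$. Every edge or free circle of $P*F$
contains at least one edge or free circle of $F$. Hence $P*F^e$ arises
from $(P*F)^e$ by further insertions, and
\[
\tilde f(P*F)=f(P*F^e).
\]
This gives $\Id_m(f)\subseteq\Id_m(\tilde f)$. The reverse inclusion
holds because $\tilde f$ extends $f$.
\end{proof}

The Main Theorem would fail for simple graphs if the rows of $M_{f,t}$
were also restricted to test fragments. Let $f$ be the indicator of
the disjoint unions of triangles. For test fragments $T,T'$ of positive
arity, $T*T'$ has a nonempty edge cut that is a matching, so
$f(T*T')=0$. Yet $f$ has no identity: a triangle cut at one edge
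violates Lemma~\ref{lemm:nil}.

\section{From the Verlinde category to ordinary models}
\label{sec:charp}

Until Section~\ref{subsec:assembly}, $K$ is algebraically closed of
characteristic $p>0$, and $f$ is multiplicative on $\Gall$ with
$\rk M_{f,t}\le R^t$ for all $t$ and some $R\ge1$.

\subsection{The fibre functor}

We recall the Verlinde category from \cite[\S3]{Ost20} and
\cite[\S3.2]{CEO23}. It is the quotient $\Ver$ of $\Rep_K(\Z/p)$ by the
negligible morphisms. The quotient functor $\mathsf S$ is full,
linear, symmetric monoidal, and the identity on $\End(\one)=K$. The
category $\Ver$ is semisimple. Its simple objects are
$L_i=\mathsf S(B_i)$ for $1\le i\le p-1$, where $B_i$ is the Jordan
block of size $i$, and $L_i$ has categorical dimension $i$. For odd
$p$, the object $L_{p-1}$ is an odd line: it is invertible, and the
symmetry of $L_{p-1}\otimes L_{p-1}$ is $-1$. Moreover,
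$L_i\cong L_{p-1}\otimes L_{p-i}$.

We use the following case of \cite[Thm~1.1]{CEO23}. \emph{Let
$\mathcal D$ be a semisimple rigid symmetric $K$-linear tensor category
with $\End(\one)=K$, in which the length of $Z^{\otimes m}$ is at most
exponential in $m$ for each object $Z$. Then $\mathcal D$ has an exact,
hence faithful, linear symmetric monoidal functor to $\Ver$.}

\begin{lemm}\label{lemm:fibre}
There is a faithful linear symmetric monoidal functor
$\omega\colon\Cf\to\Ver$.
\end{lemm}

\begin{proof}
Let $\mathcal D$ be the idempotent completion of the additive envelope
of $\Cf$. The proof of its semisimplicity in
\cite[\S\S3.4--4.2]{Whi26} does not depend on the characteristic; it
runs as follows. Rigidity and the nondegeneracy of the trace pairings
pass to sums and summands. Every object $Z$ is a summand of a finite
sum of powers of $X$, so $\dim\End(Z^{\otimes m})$ is at most
exponential in $m$.

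If a nilpotent endomorphism of $Z$ had nonzero trace, some power $y$
would satisfy $\tr y\ne0$ and $\tr y^j=0$ for $j\ge2$. Then
$\tr(\pi\circ y^{\otimes m})$ would be nonzero only for $\pi=1$. This
makes the $m!$ permutations of $Z^{\otimes m}$ independent, which is
impossible for large $m$. So the radical of $\End(Z)$ pairs to zero
with $\End(Z)$, and vanishes.

Thus every object is a finite sum of objects with endomorphism ring
$K$. A nonzero morphism $a$ between two such objects is invertible:
for some $b$ we have $\tr(ab)=\tr(ba)\ne0$, so $ab$ and $ba$ are nonzero
scalars. Hence $\mathcal D$ is semisimple abelian. The length of
$Z^{\otimes m}$ is at most $\dim\End(Z^{\otimes m})$, and the quoted
theorem applies.
\end{proof}

Write
\[
Y=\omega(X)=\bigoplus_{a=1}^sL_{n_a},\qquad
\tilde Y=\bigoplus_{a=1}^sB_{n_a},\qquad
N=\dim_K\tilde Y=\sum_a n_a .
\]
We identify $Y$ with $\mathsf S(\tilde Y)$. Note that
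$f(\bigcirc)=\dim Y=N$ in $K$. A word $w\colon[d]\to[s]$ indexes the
nonzero summand $Y_w=\bigotimes_iL_{n_{w(i)}}$ of $Y^{\otimes d}$, and
likewise a summand $\tilde Y_w$ of $\tilde Y^{\otimes d}$. A permutation
$\pi$ maps $Y_u$ isomorphically onto the summand $Y_v$ with
$v\circ\pi=u$.

\subsection{Lifting symmetric tensors}

Every morphism of $\Ver$ lifts to $\Rep_K(\Z/p)$. We need lifts that
are invariant under $S_d$, and for $d\ge p$ we cannot average over the
whole group.

\begin{lemm}[Lifting]\label{lemm:lift}
Every $S_d$-invariant morphism $Y^{\otimes d}\to\one$ is the image under
$\mathsf S$ of an $S_d$-invariant morphism
$\tilde Y^{\otimes d}\to\one$. The same holds for morphisms
$\one\to Y^{\otimes d}$.
\end{lemm}

\begin{proof}
We first show that, for $2\le i\le p-1$, the symmetriser
$\sum_{\pi\in S_{p-1}}\pi$ vanishes on $L_i^{\otimes(p-1)}$. Under
$L_i\cong L_{p-1}\otimes L_{p-i}$ it becomes the identity of
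$L_{p-1}^{\otimes(p-1)}$ tensored with the antisymmetriser of
$L_{p-i}^{\otimes(p-1)}$. That antisymmetriser is already zero on
$B_{p-i}^{\otimes(p-1)}$, because $p-i<p-1$.

Now let $g\colon Y^{\otimes d}\to\one$ be invariant. In either category,
an invariant morphism is the same as a family of components $g_w$, one
for each weakly increasing word $w$, with $g_w$ invariant under the
stabiliser $\prod_aS_{d_a}$ of $w$. Here $d_a$ is the multiplicity of
$a$ in $w$. It therefore suffices to lift each $g_w$ invariantly.

Suppose that some $a$ has $n_a\ge2$ and $d_a\ge p-1$. Composing $g_w$
with the symmetriser of $p-1$ of the corresponding factors gives
$(p-1)!\,g_w=0$. So $g_w=0$, and we lift it by zero. Otherwise the
group $\Gamma=\prod_{a:\,n_a\ge2}S_{d_a}$ has order prime to $p$. Take
any lift of $g_w$ and average it over $\Gamma$; the result is still a
lift. The other factors of the stabiliser permute copies of the
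trivial module $B_1$, so they act trivially on $\tilde Y_w$. The
averaged lift is thus invariant. Reversing the arrows proves the
second assertion.
\end{proof}

\begin{theo}\label{theo:charp}
With this notation the following hold.
\begin{enumerate}
\item[(a)] The restriction of $f$ to $\Gmult$ has an ordinary model
  with $k$ colours for every $k\ge N$ if $p$ is odd, and for every
  $k\ge N+1$ if $p=2$.
\item[(b)] $N\le(p-1)R$.
\item[(c)] If $\Alt_m\in\Id_m(f)$, then $m>N$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Let $C\colon\one\to Y^{\otimes2}$ be the image under $\omega$ of the
strand. Let $h_d\colon Y^{\otimes d}\to\one$ be the image of the star
with one vertex and $d$ open ends. These morphisms are invariant under
$S_2$ and $S_d$ respectively. A graph $G\in\Gmult$ is obtained by
gluing one strand for each edge to one star for each vertex. Therefore
\begin{equation}\label{eq:network}
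f(G)=\Bigl(\bigotimes_vh_{\deg v}\Bigr)\circ\pi_G\circ C^{\otimes|E(G)|},
\end{equation}
where $\pi_G$ is the permutation that regroups the half-edges by
vertices. Choose invariant lifts $\tilde C$ and $\tilde h_d$ by
Lemma~\ref{lemm:lift}. Since $\mathsf S$ is symmetric monoidal and is
the identity on scalars, \eqref{eq:network} also holds for the lifts.

Now forget the action of $\Z/p$. Then $\tilde C$ is a symmetric tensor
on a vector space of dimension $N$. For odd $p$, diagonalising it and
taking square roots gives $\tilde C=\sum_{i=1}^ku_i\otimes u_i$ for any
$k\ge N$, with zero vectors allowed. For $p=2$, a symmetric matrix
with a nonzero diagonal entry is diagonalisable by congruence
\cite{Alb38}. Any other nonzero symmetric matrix acquires such an
entry when one tensor $u\otimes u$ is added, so $k\ge N+1$ suffices.
Put
\[
h(e_{i_1}\cdots e_{i_d})=\tilde h_d(u_{i_1}\otimes\dots\otimes u_{i_d}),
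\]
which is well defined because $\tilde h_d$ is symmetric. Expanding each
copy of $\tilde C$ in \eqref{eq:network} gives $f(G)=Z_h(G)$.

(b) We may assume that $s\ge1$. The block of $\pi$ from $Y_u$ to $Y_v$
is nonzero exactly when $v\circ\pi=u$. By
Lemma~\ref{lemm:increasing}(b), the permutations in $\Pi_s(m)$ act
linearly independently on $Y^{\otimes m}$. Hence
$|\Pi_s(m)|\le c_m(f)\le R^{2m}$, and Lemma~\ref{lemm:increasing}(a)
gives $s\le R$. Finally, $N\le(p-1)s$.

(c) This is the computation of the alternating dimension in
\cite[\S4]{CEO23}. Let $m\le N$, and choose a weakly increasing word $w$
of length $m$ with multiplicities $d_a\le n_a$. The block of $\Alt_m$
from $Y_w$ to itself is the tensor product of the antisymmetrisers of
the $L_{n_a}^{\otimes d_a}$. Its trace is
$\prod_an_a(n_a-1)\cdots(n_a-d_a+1)$, which is nonzero because
$n_a<p$. So $\Alt_m$ is nonzero in $\Cf$.
\end{proof}

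\subsection{Proof of the Main Theorem}\label{subsec:assembly}

\begin{proof}
The matrices of a restriction are submatrices of the original ones.
So (i) implies (ii), by Theorem~\ref{theo:known}(a) or by the Gram
matrix bound for ordinary models. Since $(2n-1)!!\ge n!$, (ii) implies
(iii). By \eqref{eq:codim}, the inequality in (iii) gives an identity
of order $n$, and hence (iv).

Suppose that $f$ has an identity of order $n$, and let $\tilde f$ be
given by Theorem~\ref{theo:extension}. Lemma~\ref{lemm:nesting} and
Theorem~\ref{theo:rank}, applied to $\tilde f$, give
\[
\rk M_{f,t}\le\rk M_{\tilde f,t}\le(2n-2)^t\qquad(t\ge1).
\]
The rank at $t=0$ is one, so (iv) implies (ii).

Finally assume (ii). Then (iv) holds, so $\tilde f$ exists, and
$c_m(\tilde f)=c_m(f)\le R^{2m}$ by \eqref{eq:codim}.
Theorem~\ref{theo:rank} gives $\rk M_{\tilde f,t}\le R^t$. If $K=\C$,
then $\tilde f$ has a mixed model with at most $R$ colours by
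Theorem~\ref{theo:known}(b). In characteristic $p$, apply
Theorem~\ref{theo:charp}(a) to $\tilde f$, with $k=N$ for odd $p$ and
$k=N+2$ for $p=2$. In both cases $k=\tilde f(\bigcirc)$ in $K$, so we
obtain a model of $\tilde f$ on all graphs.
Theorem~\ref{theo:charp}(b) bounds its number of colours. A model of
$\tilde f$ is a model of $f$.
\end{proof}

\section{Minimal identities and prescribed colours}\label{sec:colours}

\subsection{The identities of a complex parameter}

Let $U_\mu$ be the irreducible complex representation of a symmetric
group indexed by $\mu$. For a partition $\lambda$, let $2\lambda$ have
the parts of $\lambda$ doubled. There is a multiplicity-free
decomposition \cite[VII.2]{Mac95}
\[
\C\Mat_n=\bigoplus_{\lambda\vdash n}U_{2\lambda}.
\]
Put $P_0=\{\{1,2\},\dots,\{2n-1,2n\}\}$. The following is the second
fundamental theorem of Lehrer and Zhang \cite{LZ21}; we include a proof
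in the form we need.

\begin{lemm}\label{lemm:sft}
Let $V=\C^{k|2\ell}$, and let $C\in V\otimes V$ be even, supersymmetric
and nondegenerate. The $S_{2n}$-map $\C\Mat_n\to V^{\otimes2n}$ taking
$P_0$ to $C^{\otimes n}$ has as its kernel the sum of the
$U_{2\lambda}$ with $\lambda_{k+1}>\ell$.
\end{lemm}

\begin{proof}
By the hook theorem of Berele and Regev \cite{BR87}, $U_\mu$ occurs in
$V^{\otimes|\mu|}$ if and only if $\mu_{k+1}\le2\ell$. So the stated
summands lie in the kernel.

Let $\lambda_{k+1}\le\ell$, and let $\varepsilon$ be the central
idempotent of $U_{2\lambda}$. By Frobenius reciprocity, $U_{2\lambda}$
has a nonzero vector fixed by the stabiliser $H$ of $P_0$. Hence
$\varepsilon$ is nonzero on $(V^{\otimes2n})^H=S^n(E)$, where
$E=S^2(V)$ and the symmetric powers are taken in the super sense.

The Lie superalgebra $\mathfrak{gl}(V)$ commutes with $\varepsilon$.
Since $C$ is nondegenerate, every element of $E$ equals $D\cdot C$ for
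some $D\in\mathfrak{gl}(V)$. For $j<n$ and $w\in S^j(E)$, the Leibniz
rule gives
\[
D\cdot(C^{n-j}w)\equiv(n-j)\,C^{n-j-1}(D\cdot C)\,w
\pmod{C^{n-j}S^j(E)}.
\]
By induction on $j$, the element $C^n$ generates $S^n(E)$ as a
$\mathfrak{gl}(V)$-module. Therefore $\varepsilon C^{\otimes n}\ne0$,
and $U_{2\lambda}$ is not in the kernel.
\end{proof}

\begin{theo}\label{theo:identities}
Let $f$ be multiplicative and complex-valued on $\G$, with a matching
identity. Then there are $k_0,\ell_0\in\N$ such that $f$ has a model on
$\C^{k_0|2\ell_0}$ and
\[
\Id_n(f)=\bigoplus_{\lambda\vdash n,\ \lambda_{k_0+1}>\ell_0}U_{2\lambda}
\qquad(n\ge1).
\]
In particular, the least order of an identity is $(k_0+1)(\ell_0+1)$.
\end{theo}

\begin{proof}
The extension $\tilde f$ has exponentially bounded rank by the Main
Theorem. Let $(k_0,\ell_0)$ be the pair given for $\tilde f$ by
Theorem~\ref{theo:known}(b). The functor in that theorem takes the
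strand to a tensor $C$ as in Lemma~\ref{lemm:sft}, because the strand
is a symmetric coevaluation. The functor is faithful, so
$\Id_n(f)=\Id_n(\tilde f)$ is the kernel computed in the lemma.
\end{proof}

Thus $\rk M_{f,2n}<(2n-1)!!$ forces $(k_0+1)(\ell_0+1)\le n$. For
example, if $\rk M_{f,6}\le14$, then $f$ has a model on $\C^{k|0}$ with
$k\le2$, on $\C^{0|2}$, or on $\C^{0|4}$.

\subsection{Prescribed colours}\label{subsec:prescribed}

Fix $k,\ell$ and put $n=(k+1)(\ell+1)$. Write $1,\dots,2n$ row by row
into a rectangle with $k+1$ rows and $2\ell+2$ columns. Let $a$ be the
sum of its row permutations and $b$ the signed sum of its column
permutations, and define
\[
z_{k,\ell}=baP_0 .
\]
This element lies in $U_{2\rho}$, where $\rho=((\ell+1)^{k+1})$.

It is also nonzero. For the inner product in which the matchings are
orthonormal, $\langle baP_0,P_0\rangle=\langle aP_0,bP_0\rangle$. Now
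$aP_0$ is a positive multiple of the sum of the matchings whose pairs
lie within rows. A column permutation takes $P_0$ to such a matching
exactly when it permutes columns $2j-1$ and $2j$ alike for each $j$,
and it is then even. So the inner product is positive. The same
computation applies to $abP_0$, and the order of the two factors will
not matter. As $U_{2\rho}$ is irreducible, $z_{k,\ell}$ is an identity
of $f$ if and only if $U_{2\rho}\subseteq\Id_n(f)$.

\begin{proof}[Proof of Theorem~\ref{theo:colours}]
(a) Suppose that $f$ has a model $h$ on $\C^{k|2\ell}$. The circle
condition holds by definition. Apply Theorem~\ref{theo:identities} to
$Z_h$ on $\Gall$. Its pair $(k_0,\ell_0)$ satisfies $k_0\le k$ and
$\ell_0\le\ell$ by Theorem~\ref{theo:known}(b). Hence
$U_{2\rho}\subseteq\Id_n(Z_h)\subseteq\Id_n(f)$.

Conversely, let $z_{k,\ell}$ be an identity, and apply
Theorem~\ref{theo:identities} to $f$. Since
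$U_{2\rho}\subseteq\Id_n(f)$, we have $\rho_{k_0+1}>\ell_0$. This means
that $k_0\le k$ and $\ell_0\le\ell$. Enlarge the model on
$\C^{k_0|2\ell_0}$ by $k-k_0$ even colours and $\ell-\ell_0$ pairs of
partner odd colours, and let it vanish on every monomial involving a
new colour, as in the proof of \cite[Lem.~7.2]{Whi26}. A colouring that
uses a new colour contributes zero, so the partition function is
unchanged on $\Gmult$. If free circles are admitted, the circle
condition and multiplicativity give agreement on all graphs.

(b) The antisymmetriser vanishes on $(K^k)^{\otimes(k+1)}$, so it is an
identity of every partition function with $k$ colours. Conversely,
suppose that $\Alt_{k+1}$ is an identity of $f$. It is then an identity
of $\tilde f$, which has exponentially bounded rank.
Theorem~\ref{theo:charp}(c) gives $k\ge N$, and
Theorem~\ref{theo:charp}(a) gives a model with $k$ colours on $\Gmult$.
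Free circles are handled as in (a).
\end{proof}

\subsection{Sevenster's conjecture}

We take the statement of \cite[Conj.~5.7]{Sev18} from
\cite[\S7.5]{Whi26}. It asserts that a complex parameter on $\Gall$ has
a model on $\C^{k|2\ell}$ if and only if it is multiplicative, has
circle value $k-2\ell$, and vanishes on a space
$\mathcal J_{k,2\ell}$ of Young-symmetrised graphs. That space has one
family of generators for each partition with even parts that contains
the cell $(k+1,2\ell+1)$. Necessity is \cite[Thm~4.6]{Sev18}.

For sufficiency we need only the family of the smallest such
partition, the rectangle $2\rho$, and only on graphs without free
circles. Given a graph $G$, a map $u\colon[2n]\to V(G)$ and
$P\in\Mat_n$, let $G+u(P)$ be $G$ with a new edge $u(i)u(j)$ for each
pair $\{i,j\}$ of $P$.

\begin{coro}[Sevenster's conjecture]\label{coro:sevenster}
Let $f$ be multiplicative and complex-valued on $\Gall$, with
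$f(\bigcirc)=k-2\ell$, and let $n=(k+1)(\ell+1)$. Then $f$ has a model
on $\C^{k|2\ell}$ if and only if
\[
\sum_{\sigma,\pi}\sgn(\sigma)\,f\bigl(G+u(\sigma\pi P_0)\bigr)=0
\]
for all $G\in\Gmult$ and all $u\colon[2n]\to V(G)$. Here $\sigma$ runs
over the column permutations and $\pi$ over the row permutations of
the $(k+1)\times(2\ell+2)$ rectangle.
\end{coro}

\begin{proof}
The pairs $(G,u)$ are the test $2n$-fragments for $\Gmult$. So the
condition says that $z_{k,\ell}$ is an identity of the restriction of
$f$ to $\Gmult$. By Theorem~\ref{theo:colours}(a), this holds if and
only if the restriction has a model on $\C^{k|2\ell}$. Such a model has
circle value $k-2\ell$, so by multiplicativity it is a model of $f$.
\end{proof}

\section{The threshold and the circuit partition polynomial}
\label{sec:threshold}

Pairing the half-edges at every vertex of a graph $G$ decomposes it
into closed curves, among which we count its free circles. The
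\emph{circuit partition polynomial} $J(G,\delta)$ is the sum, over all
such pairings, of $\delta$ raised to the number of curves. It is
multiplicative, and $J(\bigcirc,\delta)=\delta$. For non-integral
complex $\delta$, its ranks were known to grow at least factorially
\cite[\S3.3]{RS21}.

\begin{proof}[Proof of Theorem~\ref{theo:threshold}]
Let $f$ have the form \eqref{eq:circuit}. The circle value of a model
lies in $\Z1_K$, so $f$ has no model. The Main Theorem gives
$\rk M_{f,2n}\ge(2n-1)!!$. In any fragment, replace each unlabelled
vertex of degree $d$ by $a_d$ times the sum of the pairings of its
half-edges, and each free circle by $\delta$. This expresses every row
of $M_{f,2n}$ through the rows of the matchings, so equality holds.

Conversely, let $f$ have no model, and put $\delta=f(\bigcirc)$. By the
Main Theorem, $\Mat_n$ is linearly independent in $W_{2n}$ for every
$n$. Equality at $n$ means that it is a basis. Suppose that it spans
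$W_{2n}$, with $n\ge2$. For $x\in W_{2n-2}$, express the union of $x$
and a strand through matchings, and then glue one end of that strand
to an end of $x$. This expresses $x$ through matchings. Hence $\Mat_n$
is a basis of $W_{2n}$ for all $n\ge1$.

Next we show that $W_t=0$ for odd $t$. Otherwise choose $x,y\in W_t$
with $f(x*y)=1$. Then $x\sqcup x$ pairs to $1$ with $y\sqcup y$, so it
equals a nonzero element $z\in K\Mat_t$. Place four copies of $x$ on
blocks $A,B,C,D$ of $t$ labels each, and group them in two ways. We
obtain
\[
z_{AB}\sqcup z_{CD}=z_{AC}\sqcup z_{BD}\qquad\text{in }W_{4t}.
\]
The left side is a nonzero combination of matchings. As $t$ is odd,
each of them has a pair joining $A$ to $B$. No matching on the right
has such a pair, which contradicts the independence of $\Mat_{2t}$.

So the star of odd degree is zero. The star of even degree $d\ge2$ is
fixed by $S_d$, which permutes the basis $\Mat_{d/2}$ transitively. It
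therefore equals $a_d\sum_{P\in\Mat_{d/2}}P$ for some $a_d\in K$. Let
$a_0$ be the value of an isolated vertex. Substituting at every vertex
of a graph gives the formula in \eqref{eq:circuit}.

It remains to show that $\delta\notin\Z1_K$. The pairing on $W_{2n}$ is
nondegenerate, so the matrix $(f(P*Q))_{P,Q\in\Mat_n}$ is invertible for
all $n$. This matrix depends only on $\delta$. If $\delta\in\Z1_K$, some
partition function $Z_h$ has circle value $\delta$, and the matrix is a
submatrix of $M_{Z_h,2n}$. Its rank is then at most exponential in $n$,
a contradiction.
\end{proof}

The threshold is sharp on the smaller domains as well. Subdividing an
edge does not change $J$, and any fragment becomes a test fragment for
$\Gsimp$ when each edge and free circle receives three new vertices.
For $\delta\notin\Z1_K$, the restrictions of $J(\cdot,\delta)$ to
$\Gmult$ and $\Gsimp$ therefore have no identity. They have no model,
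and their rank at arity $2n$ is exactly $(2n-1)!!$.

Over $\C$, the base $2n-2$ in the Main Theorem is also best possible.
For $n\ge2$, the parameter $J(\cdot,2-2n)$ on $\Gall$ has a model on
$\C^{0|2n-2}$ \cite{RS17}. By Theorem~\ref{theo:known}(b), this model
is minimal and the ranks admit no bound $R^t$ with $R<2n-2$. By
Theorem~\ref{theo:identities}, the identities of order $n$ form the line
$U_{(2n)}$. Since the matchings span $W_{2n}$, the rank at arity $2n$
is $(2n-1)!!-1$, one below the threshold.

Finally, the number of colours in characteristic $p$ must be allowed
to grow linearly with $p$. The parameter $J(\cdot,-2)$ on $\Gall$ is
integer-valued and has ranks at most $2^t$ over $\C$, so the same bound
holds modulo $p$. Its circle value forces any ordinary model in
characteristic $p$ to have at least $p-2$ colours.

\end{document}
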